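\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\orb}{\mathcal O}
\newcommand{\ve}{\varepsilon}

\title{$\SU(2)$-simple knots of arbitrarily large bridge number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A knot is $\SU(2)$-simple if all of its trace-free $\SU(2)$ representations are binary dihedral. We show that this property places no bound on bridge number or meridional rank, even for knots of genus one, and even when $\SU(2)$ is replaced by $\SL_2\C$. The examples come from a criterion which identifies the simplicity of a two-strand satellite with the absence of non-abelian representations of a Dehn surgery on its companion. We also show that the missing representations are the first of a periodic sequence. Our knots of bridge number $2r$ have irreducible reflection representations in every even dimension up to $2r$, and none in any dimension congruent to $3$ modulo $4$.
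\end{abstract}

\maketitle

\section{Introduction}

For a knot $K\subset S^3$ let $E_K$ be the exterior and let $\pi_K=\pi_1(E_K)$. Write $b(K)$ for the bridge number, and $w(K)$ for the meridional rank, the least number of meridians that generate $\pi_K$. A representation of $\pi_K$ into $\SU(2)$ or $\SL_2\C$ is \textit{trace-free} if it sends meridians to matrices of trace zero. This paper concerns how much the trace-free representations of $K$ can say about $b(K)$.

Every non-trivial knot has an irreducible trace-free $\SU(2)$ representation \cite{KM10}. The most elementary ones are binary dihedral, and they are counted by the determinant of $K$ \cite{Kl}. Following Zentner \cite{Z}, the knot is \textit{$\SU(2)$-simple} if there are no others. We say that $K$ is \textit{$\SL_2\C$-simple} if every trace-free $\SL_2\C$ representation is conjugate into the normalizer of the diagonal subgroup.

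Two-bridge knots are simple in both senses. Zentner found infinitely many $\SU(2)$-simple knots of bridge number three \cite{Z}. Cornwell identified the non-dihedral trace-free characters with the rank three augmentations of the abelian cord ring, up to a two-to-one ambiguity, and used this to list the $\SU(2)$-simple knots through ten crossings \cite{C15}. Those knots also have bridge number at most three, and we know of no example in the literature with larger bridge number. This leaves the question of whether a knot with sufficiently many bridges must have a trace-free representation that is not binary dihedral. The answer is no.

\begin{thm}[see Theorems \ref{thm-simple} and \ref{thm-even}]\label{thm-A}
For every $r\ge2$ there are infinitely many knots $K$ with $b(K)=w(K)=2r$ that are both $\SU(2)$-simple and $\SL_2\C$-simple. For every $r$, infinitely many of them have genus one.
\end{thm}

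The examples belong to a family of satellites $K(J;p,q)$, indexed by a companion knot $J$ and coprime integers $p\ge1$ and $q$, with $q$ odd. One runs two parallel strands along $J$ and inserts a rational tangle. The case $p=1$ gives the $(2,q)$-cables and the case $p=2$ gives the twisted Whitehead doubles. For this family simplicity can be characterized exactly.

\begin{thm}[see Theorem \ref{thm-criterion}]\label{thm-B}
Let $H$ be $\SU(2)$ or $\SL_2\C$. The knot $K(J;p,q)$ is $H$-simple if and only if every representation of $\pi_1(S^3_{q/2p}(J))$ into $H$ has abelian image.
\end{thm}

We apply this to lens space surgeries on the torus knot $T(r,s)$. For the resulting knots more is true. A non-dihedral trace-free representation gives rise to a three-dimensional orthogonal representation in which meridians act as reflections, so it is natural to ask about reflection representations of other dimensions (Definition \ref{defn-reflection}).

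\begin{thm}[see Theorems \ref{thm-even} and \ref{thm-gap}]\label{thm-C}
Let $2\le r<s$ be coprime, let $p\ge1$, and let $K=K(T(r,s);p,2prs\pm1)$. Then $K$ has irreducible reflection representations of dimensions $2,4,\dots,2r$. It has none whose dimension is congruent to $3$ modulo $4$.
\end{thm}

In the language of \cite{C15}, no reflective augmentation of $K$ has rank $3,7,11,\dots$. All of our examples are satellite knots of even bridge number. We do not know whether bridge number is bounded on hyperbolic $\SU(2)$-simple knots.

Several of the ideas used here come from earlier work. Excluding irreducible representations by matching a boundary condition with a lens space slope of a torus knot is the mechanism behind the examples of Motegi \cite{Mot} and Zentner \cite{Z}. Representations of cable knots were analyzed through surgeries on the companion by Ni and Zhang \cite{NZ}. Lower bounds for meridional rank from reflections go back to Boileau and Zieschang \cite{BZi}, and Cornwell obtained such bounds for torus knots from complex reflections \cite{C14}. The bridge numbers in Theorem \ref{thm-A} also follow from Schubert's work on satellites \cite{S}. Meridional ranks of cables of torus knots and of Whitehead doubles are studied by other methods in \cite{BDJW} and \cite{D}.

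Section \ref{sec-background} collects facts about trace-free representations, reflections and torus knot groups. In Section \ref{sec-doubles} we define $K(J;p,q)$ and find a presentation of its $\pi$-orbifold group. Theorems \ref{thm-A} and \ref{thm-B} are proved in Section \ref{sec-main}. Section \ref{sec-applications} completes the proof of Theorem \ref{thm-C}.

\section{Representations of knot groups}\label{sec-background}

The \textit{$\pi$-orbifold group} $\orb(K)$ of a link $K$ is the quotient of the link group by the normal closure of the squares of the meridians \cite{BZm}. We use the same term for the analogous quotient attached to a tangle or to a surface with marked points.

\subsection{Trace-free representations}

Throughout, $H$ is $\SU(2)$ or $\SL_2\C$, and $G=H/\{\pm1\}$ is $\SO(3)$ or $\PSL_2\C$ respectively. A homomorphism to $G$ will be called \textit{dihedral} if its image lies in the normalizer of a maximal torus of $G$. The torus has index two in its normalizer.

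For a 3-manifold $M$, the obstruction to lifting a homomorphism $\pi_1(M)\to G$ to $H$ lies in $H^2(M;\Z/2)$. This group is zero if $M$ is a knot exterior, and also if $M$ is closed and orientable with $H_1(M)$ of odd order.

\begin{lem}\label{lem-orbifold}
A knot $K$ is $H$-simple if and only if every homomorphism $\orb(K)\to G$ is dihedral.
\end{lem}

\begin{proof}
An element of $H$ has trace zero exactly when its image in $G$ has order two. So each trace-free representation descends to a homomorphism $\orb(K)\to G$. Conversely, a non-trivial homomorphism $\orb(K)\to G$ sends meridians to elements of order two, and hence lifts to a trace-free representation of $\pi_K$. The normalizers of maximal tori in $H$ are the preimages of those in $G$.
\end{proof}

Each $g\ne1$ in $G$ determines an abelian subgroup $A(g)$ containing $g$, namely the image in $G$ of the centralizer in $H$ of a lift of $g$. It is a maximal torus unless $g$ is parabolic, in which case it is a unipotent group isomorphic to $(\C,+)$. We have $A(g^{-1})=A(g)$ and $A(tgt^{-1})=tA(g)t^{-1}$.

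\begin{lem}\label{lem-A}
Let $g\in G$ be non-trivial. An involution of $G$ that normalizes $A(g)$ either centralizes $A(g)$ or inverts each of its elements. An involution of the second kind exists.
\end{lem}

\begin{proof}
For a maximal torus, the elements of the normalizer that lie outside the torus are involutions and act by inversion. In the parabolic case we may take $A(g)$ to be the group of translations of $\C\subset\C P^1$. Its normalizer consists of the affine maps, and the involutions among these are the maps $z\mapsto c-z$.
\end{proof}

\subsection{Reflection representations}

Let $V$ be a finite-dimensional complex vector space with a non-degenerate symmetric bilinear form $(\,,\,)$. The \textit{reflection} with \textit{root} $u$, where $(u,u)=1$, is the map $v\mapsto v-2(v,u)u$.

\begin{defn}\label{defn-reflection}
A \textit{reflection representation} of a knot $K$ is a homomorphism $\orb(K)\to O(V)$ that sends meridians to reflections. Its \textit{roots} are the roots of these reflections.
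\end{defn}

A reflective augmentation of rank $n$, in the sense of \cite{C15}, is given by a symmetric matrix of rank $n$ indexed by the arcs of a diagram. Half of this matrix is the Gram matrix of roots in an irreducible reflection representation of dimension $n$. Our proofs will not use this correspondence.

\begin{lem}\label{lem-roots}
A reflection representation of a knot $K$ is irreducible if and only if its roots span $V$. In that case $\dim V\le w(K)\le b(K)$.
\end{lem}

\begin{proof}
A subspace is invariant under a reflection exactly when it contains the root or is orthogonal to it. All roots lie in one orbit up to sign, so an invariant subspace either contains every root or is orthogonal to every root. If the roots span $V$, such a subspace is $V$ or $0$.

Now suppose that $k$ meridians generate $\pi_K$. The span of their roots is a non-zero invariant subspace. If the representation is irreducible, this span is $V$ and $\dim V\le k$. Finally, the meridians of the bridges in a bridge position generate $\pi_K$.
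\end{proof}

\subsection{Torus knot groups}\label{sec-torus}

Let $J=T(r,s)$ be the positive torus knot, with $2\le r<s$ coprime, and fix integers $i,j$ with $is+jr=1$. Recall from \cite[Chapter 3]{BuZ} that
\[\pi_J=\langle x,y\mid x^r=y^s\rangle,\]
that $h=x^r$ is central, and that a meridian and Seifert longitude are given by
\[\mu=x^iy^j,\qquad \lambda=h\mu^{-rs}.\]
In $H_1(E_J)$ we have $x=s\mu$ and $y=r\mu$. Setting $X=x^i$ and $Y=y^j$ gives a second presentation
\begin{equation}\label{eqn-seifert}
\pi_J=\langle X,Y,h\mid h\text{ central},\ X^r=h^i,\ Y^s=h^j\rangle,\qquad \mu=XY.
\end{equation}
The inverse substitution is $x=X^sh^j$, $y=Y^rh^i$. Since $J$ is the closure of an $r$-strand braid, $b(J)\le r$.

\section{The satellites $K(J;p,q)$}\label{sec-doubles}

\subsection{Definitions}

Let $J$ be any knot. Identify a tubular neighborhood of $J$ with $D\times\mathbb R/\Z$, where $D$ is a disk, so that $\mu=\partial D\times\{0\}$ and $\lambda=\{*\}\times\mathbb R/\Z$ are a standard meridian and Seifert longitude. Here $*\in\partial D$, and $(*,0)$ is our basepoint. Cut the neighborhood into two balls
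\[B=D\times[0,\tfrac12],\qquad B'=D\times[\tfrac12,1].\]
Fix two interior points $d_1,d_2\in D$. The arcs $\{d_1,d_2\}\times[\frac12,1]$ in $B'$ have four endpoints, which we mark on the sphere $\partial B$.

Let $a,b$ be standard loops about the marked points of $D\times\{0\}$, with $ab=\mu$. Let $a',b'$ be the same loops in $D\times\{\frac12\}$, joined to the basepoint along $\{*\}\times[0,\frac12]$. The $\pi$-orbifold group of the marked sphere is
\[\langle a,b,a',b'\mid a^2=b^2=a'^2=b'^2=1,\ ab=a'b'\rangle\cong\Z^2\rtimes\Z/2.\]
The subgroup $\Z^2$ has basis $\mu$ and $\nu=a'a$. It is the fundamental group of the torus that doubly covers $\partial B$ with branching at the marked points.

The branched double cover of a rational tangle in $B$ is a solid torus, and each slope on the boundary torus is the meridian slope for exactly one rational tangle \cite{Mon}. Thus for coprime $p\ge1$ and $q$ there is a rational tangle whose $\pi$-orbifold group is obtained from that of $\partial B$ by adding the relation $\nu^p\mu^q=1$.

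\begin{defn}
The link $K(J;p,q)$ is the union of this rational tangle with the arcs $\{d_1,d_2\}\times[\frac12,1]$.
\end{defn}

\begin{example}\label{example-doubles}
For $p=1$ the tangle is a row of $|q|$ half-twists, and $K(J;1,q)$ is the $(2,q)$-cable of $J$. For $p=2$ and $q=4n\pm1$ it is a clasp together with $n$ full twists. Then $K(J;2,q)$ is an $n$-twisted Whitehead double of $J$, and it bounds a Seifert surface of genus one.
\end{example}

\subsection{The $\pi$-orbifold group and the bridge number}

\begin{prop}\label{prop-presentation}
The group $\orb(K(J;p,q))$ is the quotient of the free product $\pi_J*\langle a\rangle$ by the relations
\begin{equation}\label{eqn-relations}
a^2=1,\qquad a\mu a=\mu^{-1},\qquad \nu^p\mu^q=1,\qquad\text{where }\nu=\lambda a\lambda^{-1}a.
\end{equation}
The elements $a$ and $b=a\mu$ are meridians. The link is a knot if and only if $q$ is odd.
\end{prop}

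\begin{proof}
The complement of the interior of $B$ is the union of $E_J$ and $B'$ along an annulus with core $\mu$. By van Kampen's theorem, the tangle in this complement has $\pi$-orbifold group
\[\pi_J*_{\mu=ab}\langle a,b\mid a^2=b^2=1\rangle.\]
Eliminating $b$ gives the first two relations. Sliding $a'$ through $B'$ to $D\times\{1\}=D\times\{0\}$ shows that $a'=\lambda a\lambda^{-1}$ in this group. Gluing in the rational tangle adds the third relation and no generators.

The abelianization is generated by the involutions $a$ and $b$, with the one further relation $q(a+b)=0$. It is also $(\Z/2)^c$, where $c$ is the number of components. So $c=1$ exactly when $q$ is odd.
\end{proof}

From now on $q$ is odd.

\begin{lem}\label{lem-upper}
We have $b(K(J;p,q))\le2b(J)$.
\end{lem}

\begin{proof}
Put $J$ in a minimal bridge position, with $B$ a neighborhood of one of its maxima. The two strands in $B'$ can be taken to follow $J$, with any twists required by the framing placed along a monotone segment. They then have $2(b(J)-1)$ maxima. A rational tangle is a trivial two-string tangle, so it can be drawn as a four-strand braid lying below two caps. This contributes two more maxima.
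\end{proof}

\section{Main Results}\label{sec-main}

Write $M=S^3_{q/2p}(J)$, so that $\pi_1(M)=\pi_J/\langle\!\langle\mu^q\lambda^{2p}\rangle\!\rangle$. The group $H_1(M)$ is cyclic of odd order $|q|$ and is generated by $\mu$. The link between $M$ and $K(J;p,q)$ is that $\nu$ has the same image as $\lambda^2$ under every homomorphism to $G$.

\begin{prop}\label{prop-restriction}
Let $K=K(J;p,q)$. A homomorphism $\sigma\colon\pi_J\to G$ extends to $\orb(K)$ if and only if it factors through $\pi_1(M)$. If $\sigma$ is non-trivial, then every extension sends $a$ to an involution that inverts $A(\sigma(\mu))$.
\end{prop}

\begin{proof}
The trivial homomorphism satisfies both conditions, so assume that $\sigma$ is non-trivial. As $\mu$ normally generates $\pi_J$, we have $\sigma(\mu)\ne1$. Put $A=A(\sigma(\mu))$. Since $\sigma$ lifts to $H$ and $\lambda$ commutes with $\mu$, we have $\sigma(\lambda)\in A$.

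Let $\rho$ be an extension. The meridian $a$ normally generates $\orb(K)$, so $\rho(a)$ has order two. It inverts $\sigma(\mu)$ and therefore normalizes $A$. Suppose that it centralizes $A$. Then $\sigma(\mu)^2=1$ by the second relation of \eqref{eqn-relations}. Also $\rho(\nu)=1$, so the third relation gives $\sigma(\mu)^q=1$. As $q$ is odd, $\sigma(\mu)=1$, a contradiction.

By Lemma \ref{lem-A}, $\rho(a)$ inverts $A$. Hence $\rho(a\lambda^{-1}a)=\sigma(\lambda)$ and $\rho(\nu)=\sigma(\lambda)^2$. The third relation now reads $\sigma(\lambda^{2p}\mu^q)=1$.

Conversely, suppose that $\sigma(\lambda^{2p}\mu^q)=1$. Send $a$ to an involution that inverts $A$. The same calculation verifies all three relations of \eqref{eqn-relations}.
\end{proof}

\begin{thm}\label{thm-criterion}
The knot $K(J;p,q)$ is $H$-simple if and only if every representation $\pi_1(M)\to H$ has abelian image.
\end{thm}

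\begin{proof}
Every homomorphism $\pi_1(M)\to G$ lifts to $H$. If its image is abelian then that image is cyclic, and so the lift is abelian too. We may therefore replace $H$ by $G$ in the condition on $M$. By Lemma \ref{lem-orbifold} and Proposition \ref{prop-restriction}, it is enough to show that $\rho\colon\orb(K)\to G$ is dihedral if and only if $\sigma=\rho|_{\pi_J}$ is abelian.

Suppose that the image of $\rho$ normalizes a maximal torus. Since $\pi_1(M)$ has no quotient of order two, the image of $\sigma$ lies in the torus itself and is abelian.

Suppose that $\sigma$ is abelian. If $\sigma$ is trivial then $\rho$ has image of order at most two, and is dihedral. Otherwise the image of $\sigma$ is generated by $\sigma(\mu)$, which has finite order, so $A(\sigma(\mu))$ is a maximal torus. It is normalized by $\rho(a)$, and again $\rho$ is dihedral.
\end{proof}

For the rest of the paper fix coprime integers $2\le r<s$, an integer $p\ge1$ and a sign $\ve=\pm1$. Put
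\[J=T(r,s),\qquad q=2prs+\ve,\qquad K=K(J;p,q).\]
In the notation of Section \ref{sec-torus},
\begin{equation}\label{eqn-lens}
\lambda^{2p}\mu^q=h^{2p}\mu^{\ve}.
\end{equation}

\begin{thm}\label{thm-simple}
The knot $K$ is $\SU(2)$-simple and $\SL_2\C$-simple. Moreover, $\orb(K)$ has a dihedral quotient of order $2q$ through which every homomorphism to $G$ factors.
\end{thm}

\begin{proof}
By \eqref{eqn-lens}, $\mu$ is central in $\pi_1(M)$. It also normally generates, so $\pi_1(M)$ is cyclic. (These are among Moser's lens space surgeries \cite{Mos}.) Theorem \ref{thm-criterion} gives the first claim.

By Proposition \ref{prop-restriction}, every homomorphism $\orb(K)\to G$ kills the commutator subgroup of $\pi_J$, which contains $\lambda$. By \eqref{eqn-relations}, the quotient of $\orb(K)$ by the normal closure of this subgroup is
\[\langle a,\mu\mid a^2=\mu^q=1,\ a\mu a=\mu^{-1}\rangle.\qedhere\]
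\end{proof}

Although $G$ sees only a dihedral quotient of $\orb(K)$, orthogonal groups of higher dimension see enough to determine the bridge number. The construction starts from Levelt's companion matrices (see \cite[Section 3]{BH}).

\begin{thm}\label{thm-even}
For each $1\le d\le r$ the knot $K$ has an irreducible reflection representation of dimension $2d$. Consequently $w(K)=b(K)=2r$.
\end{thm}

\begin{proof}
Choose distinct $r$-th roots of unity $\zeta_1,\dots,\zeta_d$ and distinct $s$-th roots of unity $\eta_1,\dots,\eta_d$, and put $\theta=\prod_k\zeta_k/\eta_k$. For $\tau\in\C^*$ write
\[z=\tau^{rs},\qquad m=\tau^d\theta.\]
The equation
\begin{equation}\label{eqn-zm}
z^{2p}m^{\ve}=1
\end{equation}
has $2prs+\ve d$ distinct solutions $\tau$. This number exceeds $d$, and at most $d$ values of $\tau$ give $m=1$. Fix a solution with $m\ne1$. Then $z\ne1$ as well.

Let $C_1$ and $C_2$ be the companion matrices, acting on $W=\C^d$, of the polynomials
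\[\prod_{k=1}^d(t-\tau^{is}\zeta_k)\qquad\text{and}\qquad\prod_{k=1}^d(t-\tau^{-jr}\eta_k).\]
Each matrix has distinct eigenvalues, so $C_1^r=z^i$ and $C_2^{-s}=z^j$. By \eqref{eqn-seifert} we obtain a representation of $\pi_J$ on $W$ from
\[X\mapsto C_1,\qquad Y\mapsto C_2^{-1},\qquad h\mapsto z.\]
The difference $C_1-C_2$ has rank at most one and $\det(C_1C_2^{-1})=m\ne1$. Thus $\mu=XY$ acts diagonalizably, with eigenvalues $m,1,\dots,1$.

This representation is irreducible. Indeed, if $U$ were a proper non-zero invariant subspace, then $C_1-C_2$ would vanish on $U$ or induce zero on $W/U$. The two matrices would then share an eigenvalue. That forces $\tau=\eta_l/\zeta_k$ for some $k,l$, and hence $z=1$, a contradiction.

Let $\pi_J$ act on $V=W\oplus W^*$. It preserves the symmetric form for which $W$ and $W^*$ are isotropic and are paired by evaluation. The element $\mu$ has eigenvectors $e_+\in W$ and $e_-\in W^*$ with eigenvalues $m$ and $m^{-1}$. They span a non-degenerate plane $\Pi$, and $\mu$ is the identity on $\Pi^\perp$.

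For $c\in\C^*$ let $R_c$ be the isometry that multiplies $e_\pm$ by $c^{\pm1}$ and fixes $\Pi^\perp$ pointwise, so that $\mu$ acts as $R_m$. Let $a$ act as a reflection with root in $\Pi$. Then $aR_ca=R_c^{-1}$, which gives the first two relations of \eqref{eqn-relations}.

The element $\lambda$ preserves $\Pi$ and agrees there with $R_\ell$, where $\ell=zm^{-rs}$. The reflections $a$ and $\lambda a\lambda^{-1}$ both have roots in $\Pi$, so $\nu$ acts as $R_{\ell^2}$ on all of $V$. By \eqref{eqn-zm},
\[\ell^{2p}m^q=z^{2p}m^{\ve}=1,\]
and the third relation holds. We have a reflection representation of $K$ on $V$.

The roots of $a$ and $b=a\mu$ span $\Pi$. Since $W$ and $W^*$ are irreducible, the translates of $\Pi$ under $\pi_J$ span $V$. By Lemma \ref{lem-roots} the representation is irreducible. Taking $d=r$ and using Lemma \ref{lem-upper} gives
\[2r\le w(K)\le b(K)\le2b(J)\le2r.\qedhere\]
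\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Theorems \ref{thm-simple} and \ref{thm-even} show that each knot $K$ above has the required properties. By Theorem \ref{thm-simple}, the largest order of the image of a homomorphism $\orb(K)\to\SO(3)$ is $2q$. So different values of $q$ give different knots. Fixing $r$, taking $p=2$ and varying $s$ gives infinitely many knots, and these have genus one by Example \ref{example-doubles}.
\end{proof}

\begin{example}
The $(2,11)$- and $(2,13)$-cables of the positive trefoil are simple and have bridge number four. The $12$-twisted Whitehead doubles of $T(3,4)$, with either clasp, are simple and have bridge number six.

The choice of twisting is essential. Kronheimer and Mrowka proved that every surgery with slope of absolute value at most two on a non-trivial knot has an $\SU(2)$ representation with non-cyclic image \cite{KM04}. By Theorem \ref{thm-criterion}, a satellite in our family with non-trivial companion and $|q|\le4p$ is therefore never $\SU(2)$-simple.
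\end{example}

\section{Applications, gaps in the dimensions of reflection representations}\label{sec-applications}

We keep the notation $J=T(r,s)$, $q=2prs+\ve$ and $K=K(J;p,q)$. The negative of a reflection in dimension three is an involution in $\SO(3,\C)\cong\PSL_2\C$. So Theorem \ref{thm-simple} rules out irreducible reflection representations of dimension three. In this section we use the central element $h$ to extend this to every dimension congruent to $3$ modulo $4$. Group elements and the operators by which they act are denoted by the same letters.

\begin{lem}\label{lem-sign}
Suppose that $\pi_J$ acts by isometries on a space with a non-degenerate symmetric form. If $h$ acts as a scalar $z$ and $\det\mu=-1$, then $z=(-1)^{rs}$.
\end{lem}

\begin{proof}
An isometry $g$ of determinant $-1$ has $-1$ as an eigenvalue, because
\[\det(1+g)=\det(g)\det(1+g^{-1})=-\det(1+g).\]
If $s$ is odd then $\det x=(-1)^s=-1$, and $x^r=z$ gives $z=(-1)^r=(-1)^{rs}$. If $s$ is even then $r$ is odd, and the same argument applies to $y$.
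\end{proof}

\begin{thm}\label{thm-gap}
The knot $K$ has no irreducible reflection representation of dimension congruent to $3$ modulo $4$.
\end{thm}

\begin{proof}
Let $V$ be an irreducible reflection representation of dimension $n\ge2$, and let $u$ and $u'$ be roots of $a$ and $b$. If they were proportional then $\mu$, and hence all of $\pi_J$, would act trivially, forcing $n=1$. So they span a plane $\Pi$.

The functionals $(\,\cdot\,,u)$ and $(\,\cdot\,,u')$ are independent, so the image of $\mu-1=ab-1$ is exactly $\Pi$. It follows that $\lambda$ and $h$, which commute with $\mu$, preserve $\Pi$. The span of $\pi_J\Pi$ is invariant under $\pi_J$. It contains $u$, so it is also invariant under $a$. Therefore
\begin{equation}\label{eqn-span}
V=\operatorname{span}(\pi_J\Pi).
\end{equation}

\smallskip
\noindent\textit{Case 1: the form on $\Pi$ is non-degenerate.} Then $\mu$ is a non-trivial rotation of $\Pi$ and is the identity on $\Pi^\perp$.

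We claim that $h|_\Pi$ is also a rotation. If not, it is a reflection, with eigenvectors $f_\pm$ for the eigenvalues $\pm1$. As it commutes with $\mu|_\Pi$, we get $\mu|_\Pi=-1$. The central element $h$ acts as $\pm1$ on $V_\pm=\operatorname{span}(\pi_Jf_\pm)$. By \eqref{eqn-span}, $V$ is the orthogonal direct sum of $V_+$ and $V_-$, so both are non-degenerate. On $V_\pm$ the involution $\mu$ has $(-1)$-eigenspace $\C f_\pm$, and hence determinant $-1$. Lemma \ref{lem-sign} says that $h$ acts by the same scalar on $V_+$ and $V_-$. This contradiction proves the claim.

Let $e_\pm$ span the two isotropic lines of $\Pi$, and write
\[\mu e_\pm=m^{\pm1}e_\pm,\qquad he_\pm=z^{\pm1}e_\pm,\qquad m\ne1.\]
Since $\lambda|_\Pi$ is a rotation, $\nu=\lambda^2$ on $\Pi$. The third relation of \eqref{eqn-relations}, together with \eqref{eqn-lens}, gives $z^{2p}m^{\ve}=1$. In particular $z^2\ne1$.

The isometry $h$ acts as $z^{\pm1}$ on $W_\pm=\operatorname{span}(\pi_Je_\pm)$. Hence $W_+$ and $W_-$ are isotropic and intersect trivially. By \eqref{eqn-span} their sum is $V$. Two complementary isotropic subspaces of a non-degenerate space have the same dimension, so $n$ is even.

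\smallskip
\noindent\textit{Case 2: the form on $\Pi$ is degenerate.} After changing the sign of $u'$ we have $(u,u')=1$. The radical of $\Pi$ is spanned by $e=u-u'$. Define an operator $N$ on $\Pi$ by $Nu=e$ and $Ne=0$. Direct calculation gives, on $\Pi$,
\[\mu=1+2N,\qquad aNa=-N.\]
The operator $\lambda|_\Pi$ commutes with $N$ and preserves $(u,u)$. It therefore equals $\alpha(1+cN)$ for some $\alpha=\pm1$ and $c\in\C$. Then $\nu|_\Pi=1+2cN$, and the third relation of \eqref{eqn-relations} gives $c=-q/p$. Consequently
\[h|_\Pi=(\mu^{rs}\lambda)|_\Pi=\alpha\Big(1-\frac{\ve}{p}N\Big).\]

Let $T=\alpha h-1$, an operator on $V$ that commutes with $\pi_J$. Its restriction to $\Pi$ is a non-zero multiple of $N$, so \eqref{eqn-span} gives $T^2=0$. Since $1+T$ is an isometry with inverse $1-T$, the operator $T$ is skew-adjoint. Put $W=TV$. Then
\[e\in W\subset\ker T=W^\perp.\]
Moreover $\dim W$ is the rank of the alternating form $(Tv,v')$, and so it is even.

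We have
\[(\mu-1)W^\perp\subset\Pi\cap\ker T=\C e\subset W.\]
Thus $\mu$, and with it all of $\pi_J$, acts trivially on $W^\perp/W$.

It remains to bound the dimension of this quotient. Let $\bar u$ be the image of $u$ in $V/W$. On $V/W$ the element $h$ is the scalar $\alpha$, and the image of $\mu-1$ lies in $\C\bar u$. The span of the vectors $X^k\bar u$, for $k\in\Z$, is therefore invariant under $X$, $\mu$ and $h$. These elements generate $\pi_J$, so by \eqref{eqn-span} this span is all of $V/W$.

So $X$ has a cyclic vector in $V/W$. It is also diagonalizable there, because $X^r=h^i$ is a non-zero scalar. Its eigenspaces in $V/W$ are therefore one-dimensional. As $X$ fixes $W^\perp/W$ pointwise, $\dim(W^\perp/W)\le1$. Finally,
\[n=\dim W+\dim W^\perp=2\dim W+\dim(W^\perp/W),\]
which is congruent to $0$ or $1$ modulo $4$.
\end{proof}

Theorems \ref{thm-even} and \ref{thm-gap} together prove Theorem \ref{thm-C}.

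\end{document}
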